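\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Lower bounds for contingency tables via square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Br\"and\'en--Leake--Pak lower
bound on the number of \emph{contingency tables}, with arbitrary cell bounds
and the same constant. The required \emph{log-concavity} comes from one
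counting identity, which shows that the best constant $\rho$ in the
log-concavity inequality satisfies $\rho\le\sqrt{\rho}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Contingency tables} are nonnegative integer matrices with given row and
column sums. The problem of counting them comes from statistics, and reappears
in the study of bipartite multigraphs, network flows and symmetric functions,
see e.g.~\cite{DG95}. Exact counting is hard, so one looks for estimates which
hold for all marginals and are easy to compute.

Barvinok~\cite{Bar09} showed that the \emph{capacity} of the generating
function is such an estimate. Br\"and\'en, Leake and Pak~\cite{BLP23} improved
the approximation ratio and allowed arbitrary upper bounds on the entries,
using the theory of Lorentzian polynomials. Recently, Leake and Mohammadi
Yekta~\cite{LM26b} found a combinatorial approach, which applies to all totally
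unimodular systems. In this paper we give a simpler proof of the theorem
of~\cite{BLP23}. We first state the case of unbounded entries.

Let $\bm\alpha\in\N^m$ and $\bm\beta\in\N^n$ have equal sums, and let
$\CT(\bm\alpha,\bm\beta)$ count the tables with row sums $\bm\alpha$ and column
sums~$\bm\beta$.

\begin{theorem}[{\cite[Thm~1.1]{BLP23}}]\label{t:intro}
We have
\[
\cpc_{\bm\alpha\,\bm\beta}\ \ge\ \CT(\bm\alpha,\bm\beta)\ \ge\
\frac{\cpc_{\bm\alpha\,\bm\beta}}
{e^{m+n-1}\,\prod_{i=2}^m(\alpha_i+1)\,\prod_{j=1}^n(\beta_j+1)}\,,
\]
where $\cpc_{\bm\alpha\,\bm\beta}$ is the infimum of\/
$\bm x^{-\bm\alpha}\bm y^{-\bm\beta}\prod_{i,j}(1-x_iy_j)^{-1}$ over all
$x_i,y_j\in(0,1)$.
\end{theorem}

As in the earlier proofs, we follow Gurvits~\cite{Gur08} and impose the
marginals one at a time. The difficulty is to show that a certain sequence is
log-concave at every step. Our observation is that if log-concavity fails by a
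factor $\rho>1$ for some bounds on the entries, then it fails by a factor of at
least $\rho^2$ for some other bounds. A rounding argument shows that these
factors are bounded, so it never fails.

\medskip
\noindent{\bf Paper structure.}
Section~\ref{sec:main} contains the general theorem, our main lemma, and an
account of earlier work. We prove log-concavity in Section~\ref{sec:lc}, a
univariate estimate in Section~\ref{sec:cap}, and the theorems in
Section~\ref{sec:proofs}. These three sections use no results from the
literature. We compare the proofs in Section~\ref{sec:compare} and end with
remarks in Section~\ref{sec:finrem}.

\section{Main results and prior work}\label{sec:main}

\subsection{Definitions}
We write $\N=\{0,1,\ldots\}$ and $\bm x^{\bm\alpha}=\prod_i x_i^{\alpha_i}$.
Fix an $m\times n$ matrix $K=(k_{ij})$ over $\N\cup\{\infty\}$, with row sums
$\lambda_i$ and column sums~$\gamma_j$. Let $\CT_K(\bm\alpha,\bm\beta)$ be the
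number of integer matrices $0\le A\le K$ with row sums $\bm\alpha$ and column
sums~$\bm\beta$. This is the coefficient of $\bm x^{\bm\alpha}\bm y^{\bm\beta}$
in
\[
P_K(\bm x,\bm y)\,:=\,\prod_{i=1}^m\,\prod_{j=1}^n\,
\sum_{\ell=0}^{k_{ij}}(x_iy_j)^\ell .
\]
The \emph{capacity} of $P_K$ is
\[
\cpc_{\bm\alpha\,\bm\beta}(P_K)\,:=\,\inf_{\bm x,\,\bm y>0}\,
\bm x^{-\bm\alpha}\bm y^{-\bm\beta}\,P_K(\bm x,\bm y),
\]
where a divergent series has the value $+\infty$. Finally, for $a\in\N$ put
\[
g(a)\,:=\,\frac{(a+1)^{a+1}}{a^a}\,,\qquad\text{with}\quad g(0)=1.
\]

\subsection{Main theorem}
The following is the result we reprove.

\begin{theorem}[{Br\"and\'en--Leake--Pak \cite[Thm~2.1]{BLP23}}]\label{t:main}
Let $\bm\alpha\in\N^m$ and $\bm\beta\in\N^n$ have equal sums, and let $K$ be as
above. Put $a_i:=\min\{\alpha_i,\lambda_i-\alpha_i\}$ and
$b_j:=\min\{\beta_j,\gamma_j-\beta_j\}$. Then
\[
\cpc_{\bm\alpha\,\bm\beta}(P_K)\ \ge\ \CT_K(\bm\alpha,\bm\beta)\ \ge\
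\frac{\cpc_{\bm\alpha\,\bm\beta}(P_K)}
{\prod_{i=2}^m g(a_i)\,\prod_{j=1}^n g(b_j)}\,.
\]
\end{theorem}

It is understood here that all $a_i,b_j\ge0$. Otherwise there are no tables,
and the capacity is zero as well: if $\alpha_i>\lambda_i$, set the other
variables to $\frac12$ and let $x_i\to\infty$, and similarly for the columns.
We do not assume that $\CT_K(\bm\alpha,\bm\beta)>0$.

\subsection{The square root lemma}
A \emph{box} in $\N^d$ is a product of $d$ intervals of nonnegative integers,
which may be empty or infinite. Let $M$ be an additive map from $\Z^d$ to a
lattice, whose \emph{fibers}
\[
\F_u\,:=\,\{A\in\N^d \,:\, M(A)=u\}
\]
are all finite. For a box $Q$ and weights $\bm w\in\R_{>0}^d$, define
\[
Z_{Q,\bm w}(u)\,:=\,\sum_{A\in Q\cap\F_u}\bm w^A .
\]
Our main lemma reduces a quadratic inequality between these sums to a statement
about existence.

\begin{lemma}[Square root lemma]\label{l:sqrt}
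Let $u+v=u'+v'$. Suppose that every box which meets both $\F_u$ and $\F_v$ also
meets both $\F_{u'}$ and~$\F_{v'}$. Then, for all $Q$ and~$\bm w$,
\[
Z_{Q,\bm w}(u)\,Z_{Q,\bm w}(v)\ \le\ Z_{Q,\bm w}(u')\,Z_{Q,\bm w}(v').
\]
\end{lemma}

\subsection{Prior work}\label{ss:prior}
The closest result is due to Leake and Mohammadi Yekta
\cite[Thm~3.1]{LM26b}. They prove this inequality, coefficientwise in~$\bm w$,
when $M$ is unimodular and $u'=v'$. They credit the argument to ChatGPT, and
point to an antecedent for graph orientations by Csikv\'ari and
Imolay~\cite[\S5]{CI20}. The reduction to the fibers of a symmetric box, and
the use of such an inequality in place of Lorentzian polynomials, both appear
in~\cite{LM26b}.

Writing the square of a reflection-symmetric sum as a product of two sums is
also the idea of Liu's reflection lemma \cite[Lemma~2.7]{Liu26}, which applies
a known four functions theorem to that product. We apply to it the very
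inequality being proved, with an unknown constant. Arguments of this kind for
best constants are familiar in analysis, one example being Ball's convolution
argument for the Brascamp--Lieb inequality, see~\cite{BCCT08}.

Our contribution is Lemma~\ref{l:sqrt} and its proof. The other ingredients are
known, and we include their proofs. Lemma~\ref{l:half} is a folklore fact about
balanced edge colorings of bipartite graphs. Lemma~\ref{l:uni} is essentially
\cite[Cor.~5.8]{BLP23}, extended to power series in~\cite{LM26a}. The
elimination of variables in Section~\ref{sec:proofs} is Gurvits's
method~\cite{Gur08,Gur15}.

\section{Log-concavity}\label{sec:lc}

\subsection{Proof of Lemma~\ref{l:sqrt}}
For a box $Q$, let
\[
f(Q):=|Q\cap\F_u|\cdot|Q\cap\F_v|
\qquad\text{and}\qquad
f'(Q):=|Q\cap\F_{u'}|\cdot|Q\cap\F_{v'}|.
\]
For $S\in\F_{u+v}$, the set $Q_S:=Q\cap(S-Q)$ is again a box. Consider the
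pairs $(A,B)$ with $A\in Q\cap\F_u$, $B\in Q\cap\F_v$ and $A+B=S$. Counting
them by $A$ gives $|Q_S\cap\F_u|$, and counting them by $B$ gives
$|Q_S\cap\F_v|$. Their number is therefore $\sqrt{f(Q_S)}$. The same holds for
$u',v'$, so
\begin{equation}\label{eq:key}
\begin{aligned}
Z_{Q,\bm w}(u)\,Z_{Q,\bm w}(v)
  \,&=\sum_{S\in\F_{u+v}}\bm w^S\sqrt{f(Q_S)}\,,\\
Z_{Q,\bm w}(u')\,Z_{Q,\bm w}(v')
  \,&=\sum_{S\in\F_{u+v}}\bm w^S\sqrt{f'(Q_S)}\,.
\end{aligned}
\end{equation}

Let $\rho\ge0$ be the smallest constant such that $f(Q)\le\rho\,f'(Q)$ for all
boxes~$Q$. It is finite, since $f(Q)\le|\F_u|\cdot|\F_v|$, and $f(Q)>0$ implies
$f'(Q)\ge1$ by hypothesis. Comparing the two sums in~\eqref{eq:key} term by
term, we get
\[
Z_{Q,\bm w}(u)\,Z_{Q,\bm w}(v)\ \le\
\sqrt\rho\ Z_{Q,\bm w}(u')\,Z_{Q,\bm w}(v')
\qquad\text{for all $Q$ and $\bm w$.}
\]
For $\bm w=(1,\ldots,1)$ this says that $f(Q)\le\sqrt\rho\,f'(Q)$ for all~$Q$.
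Hence $\rho\le\sqrt\rho$, so $\rho\le1$, and the last display proves the
lemma. \qed

\subsection{Halving a matrix}
From now on, $\N^d$ is the set of $m\times n$ matrices over~$\N$. A \emph{line}
is a row or a column.

\begin{lemma}\label{l:half}
If $A$ and $B$ lie in a box, then this box contains matrices $A'$ and $B'$ with
$A'+B'=A+B$, whose sums along each line differ by at most one.
\end{lemma}

\begin{proof}
Call a cell \emph{odd} if the entry of $S:=A+B$ in it is odd. In every row,
split the odd cells into pairs, with at most one left over. Do the same in
every column. This gives two matchings on the odd cells. A cycle in their union
alternates between them and so has even length. Thus we can color the odd cells
red and blue, so that every pair has both colors.

Let $A'$ be $S/2$ rounded up in the red cells and down in the blue cells, and
let $B':=S-A'$. The entries of $A'$ and $B'$ lie between the corresponding
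entries of $A$ and~$B$, so both matrices are in the box. The nonzero entries of
$A'-B'$ are $\pm1$, and along each line they cancel in pairs, with at most one
left over.
\end{proof}

\subsection{Line sums}
A sequence $(c_s)_{s\in\Z}$ of nonnegative reals is \emph{log-concave} if its
support is an interval and $c_{s-1}c_{s+1}\le c_s^2$ for all~$s$.

\begin{corollary}\label{c:lc}
Let $\T$ be the set of matrices in a box which have prescribed sums along a
given, possibly empty, set of lines. Let $L$ be another line, and suppose that
these lines together with $L$ cover all cells. For $\bm w>0$, let $c_s$ be the
sum of $\bm w^A$ over all $A\in\T$ with sum $s$ along~$L$. Then $(c_s)$ is
log-concave.
\end{corollary}

\begin{proof}
Let $M$ record the sums along the given lines and along~$L$. Its fibers are
finite, since these lines cover all cells. Let $\bm\tau$ be the vector of
prescribed sums, and for $s,t\in\Z$ put
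\[
u=(\bm\tau,s),\quad v=(\bm\tau,t),\quad
u'=\bigl(\bm\tau,\lfloor\tfrac{s+t}2\rfloor\bigr),\quad
v'=\bigl(\bm\tau,\lceil\tfrac{s+t}2\rceil\bigr).
\]
If a box contains $A\in\F_u$ and $B\in\F_v$, then the matrices $A',B'$ of
Lemma~\ref{l:half} lie in $\F_{u'}$ and $\F_{v'}$, in some order. So
Lemma~\ref{l:sqrt} gives
\[
c_s\,c_t\ \le\ c_{\lfloor(s+t)/2\rfloor}\ c_{\lceil(s+t)/2\rceil}\,.
\]
Taking $t=s+2$ gives the required inequality. Taking $s<t$ to be consecutive
elements of the support shows that $t=s+1$, so the support is an interval.
\end{proof}

\section{A capacity bound in one variable}\label{sec:cap}

A log-concave sequence lies below a geometric one, and summing the latter
produces the factor~$g(a)$.

\begin{lemma}\label{l:uni}
Let $(c_s)$ be log-concave and zero outside $[0,\kappa]$, where
$\kappa\in\N\cup\{\infty\}$. Let $\theta\in[0,\kappa]$ be an integer, and let
$a:=\min\{\theta,\kappa-\theta\}$. Then
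\[
\inf_{z>0}\ \sum_s c_s\,z^{s-\theta}\ \le\ g(a)\,c_\theta\,.
\]
\end{lemma}

\begin{proof}
Shift the indices by~$\theta$. If $a\ne\theta$, also reverse them and replace
$z$ with~$1/z$. We then have $c_s=0$ for $s<-a$, and need to show that
$\inf_z\sum_s c_sz^s\le g(a)\,c_0$.

Fix $C>c_0$. There is $z_0>0$ such that $c_sz_0^s\le C$ for all~$s$. Indeed, if
$c_0>0$, take a supporting line at $0$ to the concave function
$s\mapsto\log c_s$, and let $-\log z_0$ be its slope. If $c_0=0$, then the
support lies strictly on one side of~$0$, and $c_s\le R^{|s|}$ for some $R$ by
concavity, so a small enough or a large enough $z_0$ works. Now, for $0<q<1$,
\[
\sum_s c_s\,(qz_0)^s\ \le\ C\sum_{s\ge-a}q^s\ =\ \frac{C}{q^a(1-q)}\,.
\]
The right side tends to $g(a)\,c_0$ as $q\to\frac{a}{a+1}$ and $C\to c_0$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{t:main}}
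The upper bound holds because $P_K$ has nonnegative coefficients. For the lower
bound, write $\bm r(A)=(r_1(A),\ldots,r_m(A))$ for the row sums of~$A$. For
$1\le i\le m$, let $\T_i$ be the finite set of integer matrices $0\le A\le K$
with column sums $\bm\beta$ and with $r_h(A)=\alpha_h$ for $2\le h\le i$.
Define
\[
F_i(\bm x)\,:=\,\sum_{A\in\T_i}\bm x^{\bm r(A)-\bm\alpha}
\qquad\text{and}\qquad
C_i\,:=\,\inf_{\bm x>0}F_i(\bm x).
\]
Since $\bm\alpha$ and $\bm\beta$ have equal sums, every $A\in\T_m$ also has
$r_1(A)=\alpha_1$. Thus $C_m=\CT_K(\bm\alpha,\bm\beta)$, and it suffices to
prove that
\begin{equation}\label{eq:steps}
\cpc_{\bm\alpha\,\bm\beta}(P_K)\,\le\,C_1\prod_{j=1}^n g(b_j)
\qquad\text{and}\qquad
C_{i-1}\,\le\,g(a_i)\,C_i\quad\text{for }\,2\le i\le m.
\end{equation}

\smallskip\noindent\emph{Columns.}
Fix $\bm x>0$. We have $P_K(\bm x,\bm y)=\prod_j p_j(y_j)$, where
$p_j(z):=\prod_i\sum_{\ell=0}^{k_{ij}}(x_iz)^\ell$. The coefficients of $p_j$
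vanish outside $[0,\gamma_j]$. They are log-concave by Corollary~\ref{c:lc} for
$m\times1$ matrices, with no prescribed sums, with $L$ the only column, and
with weights~$\bm x$. Also,
$\prod_j[z^{\beta_j}]\,p_j=\bm x^{\bm\alpha}F_1(\bm x)$. By Lemma~\ref{l:uni},
\[
\cpc_{\bm\alpha\,\bm\beta}(P_K)\ \le\
\bm x^{-\bm\alpha}\prod_{j=1}^n\,\inf_{z>0}\frac{p_j(z)}{z^{\beta_j}}
\ \le\ F_1(\bm x)\prod_{j=1}^n g(b_j).
\]
Taking the infimum over $\bm x$ gives the first inequality in~\eqref{eq:steps}.

\smallskip\noindent\emph{Rows.}
Fix $i\ge2$ and $\bm x>0$, and let $c_s$ be the sum of
$\bm x^{\bm r(A)-\bm\alpha}$ over all $A\in\T_{i-1}$ with $r_i(A)=s$. This
sequence vanishes outside $[0,\lambda_i]$. It is log-concave by
Corollary~\ref{c:lc}, with $\T=\T_{i-1}$, with $L$ the $i$-th row, and with
weights $w_{hj}=x_h$. By Lemma~\ref{l:uni},
\[
C_{i-1}\,\le\,\inf_{z>0}F_{i-1}(x_1,\ldots,zx_i,\ldots,x_m)
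\,=\,\inf_{z>0}\sum_s c_s\,z^{s-\alpha_i}
\,\le\,g(a_i)\,c_{\alpha_i}\,=\,g(a_i)\,F_i(\bm x).
\]
Taking the infimum over $\bm x$ gives the second inequality
in~\eqref{eq:steps}. \qed

\subsection{Proof of Theorem~\ref{t:intro}}
Let all $k_{ij}=\infty$, so that $a_i=\alpha_i$ and $b_j=\beta_j$. The series
$P_K$ converges exactly when all $x_iy_j<1$. Such a point can be moved into
$(0,1)^{m+n}$ by a scaling $(\bm x,\bm y)\mapsto(c\bm x,\bm y/c)$, which
preserves $\bm x^{-\bm\alpha}\bm y^{-\bm\beta}P_K$. Hence the two capacities
agree. Now apply Theorem~\ref{t:main} and the bound $g(a)\le e(a+1)$. \qed

\section{Comparing proofs}\label{sec:compare}

\subsection{New proof vs.\ the Lorentzian proof}
In~\cite{BLP23}, log-concavity comes from the closure of denormalized
Lorentzian polynomials under products, coefficient extraction and
identification of variables. These facts rest on theorems of Br\"and\'en and
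Huh~\cite{BH20} about symbols of linear operators and about $M$-convex sets.
Section~\ref{sec:lc} replaces all of this.

\subsection{New proof vs.\ the unimodular proof}
The proof in~\cite{LM26b} decomposes pairs $(A,B)$ in two different ways.
Grouping them by $A+B$ reduces the problem to showing that the central fiber of
a box is the largest. This statement then needs its own proof. The pairs are
regrouped by $|A-B|$, $(A-B)_+$ and $\min(A,B)$, which gives an identity
involving an auxiliary count of balanced sign patterns, and this identity is
used in an induction over boxes \cite[Lemmas~3.2 and~3.3]{LM26b}. The argument
also uses the integrality of unimodular polytopes.

Equation~\eqref{eq:key} shows that the first grouping is already enough,
because its terms are square roots of the products we started with. The second
decomposition, the auxiliary count, the central fiber lemma and its induction
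are not needed. The only property of tables that we use for log-concavity is
Lemma~\ref{l:half}, which also rules out gaps in the support.

\subsection{Infinite entries}
Both~\cite{BLP23} and~\cite{LM26b} truncate infinite entries, and then need the
capacities of the truncations to converge. In~\cite{LM26a}, infinite entries
are treated through a theory of denormalized Lorentzian Laurent series. We need
neither. For fixed $\bm x$ the columns are independent, so only univariate
series occur, and once the column sums are imposed all sums are finite.

\section{Final remarks}\label{sec:finrem}

\subsection{}
The hypothesis of Lemma~\ref{l:sqrt} is clearly also necessary. The conclusion
holds coefficientwise in~$\bm w$, by~\eqref{eq:key} and $f\le f'$. If $M$ is
totally unimodular and $u'=v'$, the hypothesis follows from the
Hoffman--Kruskal theorem~\cite{HK56}: for $A\in\F_u$ and $B\in\F_v$, the
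polytope given by $M(X)=u'$ and $\min(A,B)\le X\le\max(A,B)$ contains
$(A+B)/2$, and its vertices are integral. This recovers the midpoint inequality
of~\cite{LM26b} for totally unimodular matrices with finite fibers.

\subsection{}
The points $u,v,u',v'$ need not be collinear. For example, with $\bm e_i$ the
standard basis vectors, we have
\begin{multline*}
\CT_K(\bm\alpha,\bm\beta)\cdot
\CT_K(\bm\alpha+\bm e_1+\bm e_2,\,\bm\beta+2\bm e_1)\\
\le\ \CT_K(\bm\alpha+\bm e_1,\,\bm\beta+\bm e_1)\cdot
\CT_K(\bm\alpha+\bm e_2,\,\bm\beta+\bm e_1).
\end{multline*}
Indeed, apply Lemma~\ref{l:half} to two tables with the marginals on the left.
Both resulting tables have column sums $\bm\beta+\bm e_1$. Their totals are
thus equal, which forces their row sums to be $\bm\alpha+\bm e_1$ and
$\bm\alpha+\bm e_2$ in some order. So Lemma~\ref{l:sqrt} applies.

\subsection{}
Our argument does not give the coefficient bound for all denormalized
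Lorentzian polynomials \cite[Thm~5.10]{BLP23}, or Gurvits's sharper constant
for binary tables~\cite{Gur15}. It also leaves open Barvinok's
question~\cite{Bar07} of whether $\CT(\bm\alpha,\bm\beta)$ is log-concave under
arbitrary convex combinations of marginals, see \cite[\S1.2]{LM26b}. Pairs with
a given sum are parametrized by a box, but triples in general are not.

\begin{thebibliography}{BCCT08}

\bibitem[Bar07]{Bar07}
A.~Barvinok, Brunn--Minkowski inequalities for contingency tables and integer
flows, \emph{Adv. Math.} \textbf{211} (2007), 105--122.

\bibitem[Bar09]{Bar09}
A.~Barvinok, Asymptotic estimates for the number of contingency tables, integer
flows, and volumes of transportation polytopes, \emph{Int. Math. Res. Not.}
(2009), 348--385.

\bibitem[BCCT08]{BCCT08}
J.~Bennett, A.~Carbery, M.~Christ and T.~Tao, The Brascamp--Lieb inequalities:
finiteness, structure and extremals, \emph{Geom. Funct. Anal.} \textbf{17}
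(2008), 1343--1415.

\bibitem[BH20]{BH20}
P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, \emph{Ann. of Math.}
\textbf{192} (2020), 821--891.

\bibitem[BLP23]{BLP23}
P.~Br\"and\'en, J.~Leake and I.~Pak, Lower bounds for contingency tables via
Lorentzian polynomials, \emph{Israel J. Math.} \textbf{253} (2023), 43--90;
arXiv:2008.05907.

\bibitem[CI20]{CI20}
P.~Csikv\'ari and A.~Imolay, Covers, orientations and factors,
\emph{Electron. J. Combin.} \textbf{27} (2020).

\bibitem[DG95]{DG95}
P.~Diaconis and A.~Gangolli, Rectangular arrays with fixed margins, in
\emph{Discrete probability and algorithms}, Springer, 1995, 15--41.

\bibitem[Gur08]{Gur08}
L.~Gurvits, Van der Waerden/Schrijver--Valiant like conjectures and stable (aka
hyperbolic) homogeneous polynomials: one theorem for all,
\emph{Electron. J. Combin.} \textbf{15} (2008), R66.

\bibitem[Gur15]{Gur15}
L.~Gurvits, Boolean matrices with prescribed row/column sums and stable
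homogeneous polynomials: combinatorial and algorithmic applications,
\emph{Inform. and Comput.} \textbf{240} (2015), 42--55.

\bibitem[HK56]{HK56}
A.~J.~Hoffman and J.~B.~Kruskal, Integral boundary points of convex polyhedra,
in \emph{Linear inequalities and related systems}, Princeton Univ. Press, 1956,
223--246.

\bibitem[LM26a]{LM26a}
J.~Leake and M.~Mohammadi Yekta, New bounds for integer flows and Verma
modules, via denormalized Lorentzian Laurent series, preprint,
arXiv:2605.15136.

\bibitem[LM26b]{LM26b}
J.~Leake and M.~Mohammadi Yekta, Log-concavity and approximate counting for
totally unimodular polytopes, preprint, arXiv:2609.39917.

\bibitem[Liu26]{Liu26}
J.~Liu, Convexity and Schur positivity, preprint, arXiv:2612.49094.

\end{thebibliography}

\end{document}
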